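# Hyperplane integrability and smoothing for Radon transforms: asymptotically sharp ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenblatt proved that averages over a real analytic hypersurface in $\mathbb R^{n+1}$ with sublevel index $h$ gain $s$ derivatives on $L^p$, $p\ge2$, whenever $s<\min\{h,\frac{2}{(n+1)p}\}$. We replace $\frac2{(n+1)p}$ by $\min\{\frac1p,\frac1{n+1}(\frac12+\frac1p)\}$, and by $\frac1{n-1}$ when $p=2$ and $n\ge 3$. Both thresholds are optimal up to lower order terms in $n$. The examples showing this also disprove the Iosevich–Sawyer conjecture on maximal averages in $\mathbb R^d$ for every $d\ge6$.

## 1. Introduction

Let $n\ge2$, and let $S\not\equiv0$ be real analytic near $0\in\mathbb R^n$, with $S(0)=0$ and $\nabla S(0)=0$. Put $\Gamma(t)=(t,S(t))$. For a smooth cutoff $\phi$, let $\mu=\Gamma_*(\phi\,dt)$ and
$$Tf=f*\mu,\qquad \mathcal Mf(x)=\sup_{r>0}\Big|\int f\big(x-r(t,1+S(t))\big)\phi(t)\,dt\Big|.$$
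The *index* $h>0$ is defined by the classical estimate
$$|\{t\in V:|S(t)|<\epsilon\}|\approx\epsilon^h|\log\epsilon|^{j},\qquad 0<\epsilon<\tfrac12, \tag{1.1}$$
which holds, with a fixed integer $j\ge0$, for all small neighbourhoods $V$ of $0$. Put $h_*=\min\{h,\frac12\}$. By duality it is enough to study $T$ for $2\le p<\infty$.

### Previous results

Greenblatt [G, Theorem 1.1], building on [G2], proved that $T:L^p\to L^p_s$ for
$$s<\min\Big\{h,\frac2{(n+1)p}\Big\}. \tag{1.2}$$
He also showed that $s\le h$ is necessary if $h<1$, $\phi\ge0$ and $\phi(0)>0$. To my knowledge, (1.2) is the best result in terms of $h$ and $n$ for arbitrary analytic $S$ when $n\ge3$.

More is known in special cases:

- For $n=2$, the sharp $L^2$ result follows from Varchenko [V] and Karpushkin [K]. See [IKM] for smooth surfaces and [G3] for weighted measures.
- The paper [G1] gives estimates in terms of the Newton polyhedron and the zeros of its face polynomials.
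- For $n=3$, Ikromov and Toshpulatov [IT] obtained sharp Fourier decay for polynomials whose Hessian determinant vanishes identically.

Iosevich and Sawyer [IS] conjectured that, for $p>2$, the maximal operator of a hypersurface is bounded on $L^p$ if and only if $\operatorname{dist}(\cdot,H)^{-1/p}$ is locally integrable on the hypersurface for every hyperplane $H$ missing the origin. The condition is necessary. Sufficiency is known for convex hypersurfaces of finite line type [IS], for analytic surfaces in $\mathbb R^3$ [IKM, LLOO], and for the class in [IT].

### New results

Set
$$\sigma(p)=\min\Big\{\frac1p,\ \frac1{n+1}\Big(\frac12+\frac1p\Big)\Big\}.$$
In Theorems A and B, $\phi$ is supported in a neighbourhood $W$ of $0$ that depends only on $S$.

**Theorem A.** *Let $n\ge2$ and $2\le p<\infty$.*

1. *$T:L^p\to L^p_s$ for $s<\min\{h,\sigma(p)\}$. The endpoint $s=1/p$ holds if $p>\max\{2n,1/h\}$.*
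2. *$\mathcal M$ is bounded on $L^p$ if $p>\max\{1/h,\,n+1,\,2n-2\}$.*

We have $\sigma(p)>\frac2{(n+1)p}$ for every $p>2$. For $p\ge2n$ the ratio is $\frac{n+1}2$.

**Theorem B.** *Let $n\ge3$. Then $|\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-s}$, and hence $T:L^2\to L^2_s$, for*
$$s<\min\Big\{h_*,\frac{1+2h_*}{n+1}\Big\}.$$
*In particular, every $s<h$ is allowed when $h\le\frac1{n-1}$.*

In $\mathbb R^4$ this gives the sharp decay exponent for every analytic hypersurface with $h\le\frac12$. The earlier range was $h\le\frac14$.

**Theorem C.** *Let $n\ge5$, $2\le p<\infty$ and $\varsigma=\frac1{n+1}(\frac12+\frac1p)$. Let $N$ be the largest even integer not exceeding $\frac{n-3}{2\varsigma}$. Assume $\phi\ge0$ and $\phi(0)>0$.*

1. *For every $\theta>\varsigma+\frac1N$ there are a polynomial $S$ with $h<\theta$ and a number $s<h$, both independent of $\phi$, such that $T$ does not map $L^p$ to $L^p_s$.*
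2. *There are a polynomial $S$ and $q>2$ such that $\mathcal M$ is unbounded on $L^q$, although $\operatorname{dist}(\cdot,H)^{-1/q}$ is locally integrable on $\{(t,1+S(t)):t\in W\}$ for every hyperplane $H$.*

For example, part 2 holds with $n=5$,
$$S(t)=t_1^{72}+\Big(\sum_{j=2}^5(t_j-t_1^j)^2-t_1^{12}\Big)^6,\qquad \frac{72}{25}<q<\frac{219}{76}. \tag{1.3}$$

To summarize, let $\theta_n(p)$ be the supremum of those $\theta$ for which $h\le\theta$ always implies $T:L^p\to L^p_s$ for all $s<h$. Greenblatt's theorem gives $\theta_n(p)\ge\frac2{(n+1)p}$.

**Corollary.** *For $n\ge5$, uniformly in $2\le p<\infty$,*
$$\sigma(p)\le\theta_n(p)\le\big(1+O(n^{-1})\big)\sigma(p),\qquad \frac1{n-1}\le\theta_n(2)\le\frac1{n-1}+O(n^{-3}).$$
*For $n\ge6$ one has $\theta_n(2)<\frac1{n-2}$.*

*Proof.* The lower bounds are Theorems A and B. For $p\le2n$ the upper bounds follow from Theorem C; note that $N=\lfloor(n+1)(n-3)/2\rfloor$ when $p=2$. For $p>2n$, take $S=t_1^l$ with $l=\lceil p\rceil-1$. Then $1/p<h\le1/(p-1)$. Restricting the multiplier to the $(\xi_1,\xi_{n+1})$-plane gives an average over a plane curve, which gains at most $1/p$ derivatives (see [BGHS]). ∎

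By [LLOO, Theorem 1.3], the maximal operator of an analytic hypersurface is bounded for all $p>2$ near a point whose tangent plane contains the origin. Combined with Theorem A, this proves the Iosevich–Sawyer conjecture for analytic hypersurfaces when $p>\max\{n+1,2n-2\}$. Theorem C shows that it fails in general.

We do not settle that conjecture for $n=3,4$. Our examples do not address the related Stein–Iosevich–Sawyer conjecture, whose hypothesis is uniform Fourier decay.

Throughout, *definable* means globally subanalytic. We use the standard closure and uniform finiteness properties of this class.

## 2. Foliation by nondegenerate curves

**Lemma 1.** *There is a ball $W$ about $0$ such that, at each $t_0\in W$, the function $S$ minus its affine Taylor polynomial has index at least $h_*$. Consequently $|g|^{-s}\in L^1_{\rm loc}(W)$ for $0<s<h_*$ and every nonzero $g\in\operatorname{span}(1,t_1,\dots,t_n,S)$.*

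*Proof.* If $\nabla^2S(t_0)\ne0$, the index is at least $\frac12$ by van der Corput's sublevel estimate. As noted in [LLOO], the Łojasiewicz gradient inequality gives $|S|\lesssim|\nabla S|\lesssim|\nabla^2S|$ near $0$. So if $\nabla^2S(t_0)=0$, the affine Taylor polynomial vanishes, and the index is at least $h$ by (1.1).

For the last assertion, only points where $g$ and $\nabla g$ both vanish matter. At such a point $g$ is a multiple of $S$ minus its affine Taylor polynomial. ∎

Using resolution of singularities to reach estimates of order $n+1$ is Greenblatt's idea [G2]. We need a version that produces nondegenerate curves.

Let $\Omega\subset\mathbb R^l$ be open and connected. Let $\mathcal V$ be a $(k+1)$-dimensional space of analytic functions on $\Omega$, and let $\mathcal F$ be a finite set of nonzero analytic functions. Put $Q=(0,1]^l$. Given positive integers $w_1,\dots,w_l$, write $\tau\cdot y=(\tau^{w_1}y_1,\dots,\tau^{w_l}y_l)$.

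A *chart* consists of such weights, a basis $f_0,\dots,f_k$ of $\mathcal V$, and a map $\pi$ into $\Omega$ that is analytic near $3\cdot\overline Q$ and injective on $3\cdot Q$. We require two properties.

- The functions $\det D\pi$, $f\circ\pi$ for $f\in\mathcal F$, and $f_i\circ\pi=y^{\alpha_i}u_i(y)$ are monomials times nonvanishing analytic functions.
- The functions $e_i(\tau,y)=\tau^{w\cdot\alpha_i}u_i(\tau\cdot y)$, $0\le i\le k$, have nonvanishing Wronskian in $\tau$ on $[\frac12,3]\times\overline Q$.

Thus $f_i(\pi(\tau\cdot y))=y^{\alpha_i}e_i(\tau,y)$.

**Lemma 2.** *Every compact $K\subset\Omega$ is covered, up to a null set, by finitely many chart images $\pi(Q)$. If $1\in\mathcal V$, the charts can be chosen with $f_0=1$.*

*Proof.* Suppose not. Then some ultrafilter $\mathcal U$ on $K$ contains the complement of every null set and of every chart image.

Choose a nonzero $f_0\in\mathcal V$ such that $\lim_{\mathcal U}g/f_0$ is finite for all $g\in\mathcal V$. One can take the member of a basis that is largest in absolute value along $\mathcal U$, or $f_0=1$ if $1\in\mathcal V$. This limit is a nonzero linear functional of $g$. Pass to its kernel and repeat. We obtain a basis with $\lim_{\mathcal U}f_j/f_i=0$ for $j>i$.

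Apply Hironaka's theorem to the product of the $f_i$ and the members of $\mathcal F$. It gives a proper analytic map $\pi$ onto a neighbourhood of $K$, which is an isomorphism off the zero set of the product. Locally, its Jacobian and the pullbacks of all the factors are monomials times units.

The ultrafilter lifts, and by properness it converges to a point. Take monomializing coordinates $y$ centred there. The exponents $\alpha_i$ are distinct, since otherwise some $f_j/f_i$ with $j>i$ would have a nonzero limit. Choose $w$ so that the numbers $w\cdot\alpha_i$ are distinct.

At $y=0$ the Wronskian is a nonzero multiple of that of distinct powers of $\tau$. Hence it is nonzero on $[\frac12,3]$ for small $y$. The lifted ultrafilter contains one open orthant. After reflecting and rescaling the coordinates, we have a chart with $\pi(Q)\cap K\in\mathcal U$. This is a contradiction. ∎

If $F$ vanishes outside $\pi(Q)$, a change of variables for each fixed $\tau$ gives
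$$\int F=\int_Q\int_1^2F(\pi(\tau\cdot y))\,b_y(\tau)\,d\tau\,|\det D\pi(y)|\,dy. \tag{2.1}$$
Here $b_y(\tau)=\tau^{w_1+\dots+w_l}\det D\pi(\tau\cdot y)/\det D\pi(y)$ is positive and smooth on $[1,2]\times\overline Q$.

We use the following form of van der Corput's estimate on a unit interval:
$$\|g\|_{C^{k+1}}\lesssim A\lesssim\inf\sum_{j\le k}|g^{(j)}|,\quad A>0\quad\Longrightarrow\quad|\{|g|\le\delta A\}|\lesssim\delta^{1/k}. \tag{2.2}$$

**Lemma 3.** *Let $X\subset\mathbb R^l$ be bounded and definable, and let $F_1,\dots,F_J$ be definable functions on $X$. Let $\mathcal V$ be a space of definable functions of dimension at most $k+1$, where $k\ge1$, and let $g_0\in\mathcal V$. Put $X_\lambda=\{x\in X:|F_j(x)|\le\lambda_j\text{ for all }j\}$. Then*
$$|\{x\in X_\lambda:|g|<\delta|g_0|\}|\le C\delta^{1/k}|X_{C\lambda}|$$
*for all $g$ in a neighbourhood of $g_0$ in $\mathcal V$, all $\lambda\in(0,\infty)^J$ and all $\delta>0$.*

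*Proof.* We first reduce to analytic functions. After removing a null set, $X$ is open and all the functions are continuous. Dividing $\mathcal V$ by one positive function makes its members bounded. Write each $F_j$ as a quotient of bounded continuous definable functions.

The closure of the joint graph of these numerators, denominators and a basis of $\mathcal V$ is compact and subanalytic. By the uniformization theorem [BM, Theorem 0.1], it is the image of a compact $l$-dimensional analytic manifold under an analytic map. Let $\varpi$ be the induced map to $\overline X$, and discard the components on which its Jacobian vanishes identically. The bounded functions now pull back to analytic ones. Almost every point of the manifold maps into $X$, and almost every point of $X$ has between $1$ and $C$ preimages.

It therefore suffices to work in finitely many coordinate patches, with the measure $|\det D\varpi|$. Apply Lemma 2, putting $\det D\varpi$ and the nonzero numerators and denominators in $\mathcal F$. Along each curve $\pi(\tau\cdot y)$, $1\le\tau\le2$, the density and all the $F_j$ vary by bounded factors.

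Write $g=\sum c_i(g)f_i$ and $A=\sum|c_i(g)|y^{\alpha_i}$. For $g$ near $g_0$ we have $|c_i(g)|\ge\frac12|c_i(g_0)|$ for every $i$. Thus $|g_0|\lesssim A$ on the curve. The Wronskian condition and (2.2) show that $|g|<\delta|g_0|$ only on a proportion $O(\delta^{1/k})$ of the curve. Now integrate using (2.1). ∎

## 3. Proof of Theorem A

Put $d=n+1$. Let $\varrho$ be either the unit mass at $1$ or Lebesgue measure on $[1,2]$. For a finite measure $\nu$ on $\mathbb R^d$, put $A_r^\nu f(x)=\int f(x-rz)\,d\nu(z)$. Let $\mathcal N(\nu)$ be the best constant in
$$\|A_r^\nu\langle D\rangle^sf\|_{L^p(dx\,d\varrho(r))}\le\mathcal N(\nu)\|f\|_p.$$
It is invariant under translations of $\nu$. For $s>0$ and invertible $B$, the singular value decomposition and the Marcinkiewicz multiplier theorem give
$$\mathcal N(B_*\nu)\lesssim\max\{1,\|B^{-1}\|\}^s\mathcal N(\nu). \tag{3.1}$$

A curve $\gamma$ is *nondegenerate* if $\det(\gamma',\dots,\gamma^{(d)})\neq0$. Call $(p,s,\varrho)$ *admissible* if $0<s<1/d$ and $\mathcal N(\gamma_*(\psi\,d\tau))<\infty$ for every smooth nondegenerate $\gamma$ and every $\psi\in C_c^\infty$. We use two known theorems, for $2\le p<\infty$.

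- **Ko–Lee–Oh** [KLO, Theorem 1.1 and the remark after it]. For the unit mass, $0<s<\sigma(p)$ is admissible. So is $s=1/p$ when $p>2(d-1)$.
- **Gan–Maldague–Oh** [GMO, Theorem 1.1]. For Lebesgue measure, $0<s<\min\{\frac1d,\frac1d(\frac12+\frac2p),\frac2p\}$ is admissible.

The next lemma upgrades these to uniform estimates with rough cutoffs.

**Lemma 4.** *Let $(p,s,\varrho)$ be admissible, and let $\mathcal G\subset C^\infty([\frac12,3];\mathbb R^d)$ be a compact family of nondegenerate curves. Then $\mathcal N(\gamma_*(\psi\,d\tau))\lesssim\|\psi\|_{BV(\mathbb R)}$ for all $\gamma\in\mathcal G$ and all $\psi$ supported in $[1,2]$.*

*Proof.* Fix $\chi\in C_c^\infty(-1,1)$, and let $\gamma_\circ(\tau)=(\tau^i/i!)_{i=1}^d$. We claim that $\mathcal N(\gamma_*(\chi\,d\tau))$ is bounded for $\gamma$ in some $C^\infty([-2,2])$ neighbourhood of $\gamma_\circ$.

Suppose not. Put $\tau_j=2^{-j}$ and $\delta_j=2^{-j-3}$, so that the intervals $\tau_j+\delta_j[-2,2]$ are disjoint. There are invertible affine maps $B_j$ with $\gamma_\circ(\tau_j+\delta_j\tau)=B_j\gamma_\circ(\tau)$. Using cutoffs on these intervals, modify $\gamma_\circ$ to a curve $\tilde\gamma$ with $\tilde\gamma(\tau_j+\delta_j\tau)=B_j\gamma_j(\tau)$ for $|\tau|\le1$.

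We may take each $\gamma_j$ arbitrarily close to $\gamma_\circ$ and with arbitrarily large norm. So we can arrange that $\tilde\gamma$ is smooth and nondegenerate, and that
$$\mathcal N\big(\tilde\gamma_*(\chi((\tau-\tau_j)/\delta_j)\,d\tau)\big)\ge\delta_j^{-j}.$$
But admissibility and the uniform boundedness principle give $\mathcal N(\tilde\gamma_*(\psi\,d\tau))\lesssim\|\psi\|_{C^M}$ for some $M$ and all smooth $\psi$ supported in $[-1,1]$. This contradiction proves the claim.

For $\gamma\in\mathcal G$, $\tau_0\in[1,2]$ and small $\delta$, write
$$\gamma(\tau_0+\delta\tau)=\gamma(\tau_0)+B\hat\gamma(\tau),\qquad B=(\delta\gamma'(\tau_0),\dots,\delta^d\gamma^{(d)}(\tau_0)).$$
Then $\hat\gamma\to\gamma_\circ$ in $C^\infty$, uniformly, as $\delta\to0$. The claim and (3.1) give
$$\mathcal N\big(\gamma_*(\chi((\tau-\tau_0)/\delta)\,d\tau)\big)\lesssim_\chi\delta^{1-ds}. \tag{3.2}$$

Now take $\int\chi=1$, and set $\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$ and $\chi^*(\tau)=\int_\tau^{2\tau}\chi$. Then $\chi^*\in C_c^\infty(-1,1)$ and
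$$\psi*(\chi_{\delta/2}-\chi_\delta)=\int\chi^*((\cdot-\tau_0)/\delta)\,d\psi(\tau_0).$$
By (3.2) this contributes $O(\delta^{1-ds}\|\psi\|_{BV})$, which is summable over small dyadic $\delta$. The remaining term $\psi*\chi_\delta$, with $\delta$ fixed, is also controlled by (3.2). ∎

We now show that
$$\mathcal N(\mu)<\infty\quad\text{whenever }(p,s,\varrho)\text{ is admissible and }s<h. \tag{3.3}$$
Apply Lemma 2 to $\mathcal V=\operatorname{span}(1,t_1,\dots,t_n,S)$ on $W$, with $K=\operatorname{supp}\phi$ and $f_0=1$. Making the chart images disjoint, we may replace $\phi$ by $\phi1_X$, where $X\subset\pi(Q)$ is definable.

Write $\Gamma=\Gamma_0+L(f_1,\dots,f_d)$, with $\Gamma_0$ constant and $L$ invertible. Then
$$\Gamma(\pi(\tau\cdot y))=\Gamma_0+B_y\gamma_y(\tau),\qquad B_y=L\operatorname{diag}(y^{\alpha_i}),\quad\gamma_y=(e_i(\cdot,y))_{i=1}^d.$$
The curves $\gamma_y$, $y\in\overline Q$, form a compact nondegenerate family.

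By (2.1), our measure is $\int_Q\mu_y|\det D\pi(y)|\,dy$, where $\mu_y$ is carried by $\Gamma_0+B_y\gamma_y$. Its density in $\tau$ has uniformly bounded variation, because $X$ meets each curve in boundedly many intervals. Lemma 4 and a linear change of variables give
$$\|A_r^{\mu_y}\langle B_y^TD\rangle^sf\|_{L^p(dx\,d\varrho)}\lesssim\|f\|_p. \tag{3.4}$$

Put $c_i(\xi)=(L^T\xi)_i$ and fix a unit vector $\omega$. On some cone about $\omega$ we have $|c_i(\xi)|\gtrsim|\xi|$ for all $i$ with $c_i(\omega)\ne0$. Let $\chi_\omega$ be a symbol of order zero supported in this cone and vanishing near $0$. Put
$$g_\omega=\omega\cdot(\Gamma-\Gamma_0)=\sum_{i\ge1} c_i(\omega)f_i.$$
For each $y$ there is an $i$ with $c_i(\omega)\ne0$ and $y^{\alpha_i}\gtrsim|g_\omega(\pi(y))|$. For this $i$, write
$$\frac{\chi_\omega(\xi)\langle\xi\rangle^s}{\langle B_y^T\xi\rangle^s}=y^{-s\alpha_i}\cdot\frac{\chi_\omega(\xi)\langle\xi\rangle^s}{|c_i(\xi)|^s}\cdot\frac{|(B_y^T\xi)_i|^s}{\langle B_y^T\xi\rangle^s}.$$
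The second factor is a fixed Mikhlin multiplier. The third is a fixed Marcinkiewicz multiplier composed with an invertible linear map, so its multiplier norm does not depend on $y$. By (3.4), the operator $A_r^{\mu_y}\chi_\omega(D)\langle D\rangle^s$ has norm $O(|g_\omega(\pi(y))|^{-s})$.

Integration in $y$ gives the bound $C\int_{\pi(Q)}|g_\omega|^{-s}$, which is finite by Lemma 1. Finitely many cones cover the sphere, and low frequencies are harmless. This proves (3.3), and hence part 1 of Theorem A.

Under the hypothesis of part 2, there is an $s\in(1/p,h)$ that is admissible for Lebesgue measure. Let $\nu$ be $\mu$ translated by $(0,\dots,0,1)$. The derivative $\partial_rA^\nu_rf$ is a sum of averages of the $\partial_jf$ with other smooth cutoffs. So (3.3) and Sobolev embedding in $r$ give
$$\Big\|\sup_{1\le r\le2}|A_r^\nu f|\Big\|_p\lesssim\lambda^{1/p-s}\|f\|_p$$
when $\hat f$ is supported in $|\xi|\approx\lambda\ge1$. Since $p\ge2$, the standard scaling and Littlewood–Paley argument gives the bound for $\mathcal M$. ∎

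## 4. Proof of Theorem B

Fix a rational $a$ with $0<a<h_*$, and put $\kappa=2a/n$. Let $m$ be the order of vanishing of $S$ at $0$. Since $h\le n/m$,
$$\kappa<2/m. \tag{4.1}$$
Lemma 3 alone leads to the threshold $\frac1{n+1}$. The improvement comes from the growth of sublevel sets on two-dimensional slices, which we study first.

### 4.1. Polynomials in one variable

The use of root clusters here is in the spirit of [PSS]. Let $P$ be a monic real polynomial of even degree $\nu$, with roots $\zeta_1,\dots,\zeta_\nu$ listed with multiplicity. Recall that $\sup_{[u-r,u+r]}|P|\approx\prod_i(r+|u-\zeta_i|)$. Put
$$M(r)=\inf_{u\in\mathbb R}\prod_i(r+|u-\zeta_i|).$$
For $j\le\nu/2$, let $N_j$ be the maximum of $\prod|\zeta_i-\zeta_{i'}|$ over all choices of $j$ disjoint pairs $\{i,i'\}$. Thus $N_0=1$. Fix $1\le k<\nu/2$, and put
$$E=\nu-k,\qquad A(R)=\sum_{j<k}N_jR^{\nu-j}.$$

**Lemma 5.** *Uniformly in $P$:*

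(a) $N_kr^E\lesssim M(r)$.

(b) $M(R)\lesssim(R/r)^EM(r)+A(R)$ *for* $R\ge r$.

(c) *If $N_kR^E\lesssim A(R)$, then $M(R)\lesssim A(R)$.*

*Proof.* Part (a) follows from $r|\zeta-\zeta'|\le(r+|u-\zeta|)(r+|u-\zeta'|)$.

Let $r_0\ge0$ be the least radius of a closed disc containing more than $\nu/2$ roots. Such a disc meets its complex conjugate, so it contains a real point $u_0$. Put $b_i=r_0+|u_0-\zeta_i|$, ordered decreasingly. We claim that the roots can be split into pairs whose distances are $\gtrsim b_1,\dots,b_{\nu/2}$ respectively.

Join two indices when the corresponding roots are at distance at least $r_0$. By minimality of $r_0$, every vertex has degree at least $\nu/2$. Dirac's theorem gives a Hamiltonian cycle, and hence a perfect matching.

By pigeonholing, choose $r_1\in[2r_0,C_\nu r_0]$ so that no root satisfies $r_1<|\zeta_i-u_0|\le2r_1$. Call a root *inner* if $|\zeta_i-u_0|\le r_1$, and *outer* otherwise. Inner roots are a majority. So if the matching has an outer–outer pair, it also has an inner–inner pair, and we exchange partners.

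Eventually each outer root $\zeta_i$ is paired with an inner root, at distance $\gtrsim b_i$. The remaining pairs have distance at least $r_0$, and $b_i\approx r_0$ for inner roots. This proves the claim.

The claim and the triangle inequality give $N_j\approx b_1\cdots b_j$. Hence
$$A(R)\approx R^{E+1}\prod_{i<k}(R+b_i).$$
If $R\gtrsim b_k$, taking $u=u_0$ gives $M(R)\lesssim A(R)$. If $R<b_k$, then $A(R)\approx N_kR^E\cdot R/b_k$, so the hypothesis of (c) forces $R\gtrsim b_k$. This proves (c), and also (b) for $R\ge b_k$.

Finally, suppose $r\le R<b_k$. By the claim, every real $u$ is at distance $\gtrsim b_k$ from at least $k$ roots. Replacing $r$ by $R$ multiplies these $k$ factors by $O(1)$, and each other factor by at most $R/r$. This proves (b). ∎

### 4.2. Growth on planes

Write $t=(u,x)$ and $x=(v,z)\in\mathbb R\times\mathbb R^{n-2}$.

**Lemma 6.** *There are linear coordinates with $\partial_u^mS(0)\ne0$, and a number $\delta_0>0$, with the following property. Let $J\subset[-\delta_0,\delta_0]$ be an interval, let $|z|,|c|\le\delta_0$, and let $0<\epsilon_1\le\epsilon_2\le\delta_0$. Suppose that, for each $v\in J$, we have $|S(\cdot,v,z)-c|\le\epsilon_1$ on a subinterval of $[-\delta_0,\delta_0]$ of length $2r$. Then*
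$$r|J|\lesssim(\epsilon_1/\epsilon_2)^\kappa\,\big|\{(u,v):(u,v,z)\in W,\ |S(u,v,z)-c|\le C\epsilon_2\}\big|.$$

*Proof.* Choose the $u$ direction with $\partial_u^mS(0)\neq0$. Choose an even $q$ for which $E=q/\kappa$ is an integer. Let $P(u;x,c)$ be the $q$-th power of the Weierstrass polynomial of $S-c$ in $u$. Its degree is $\nu=qm<2E$, by (4.1).

Put $\eta=\epsilon_2^q$ and $R_*=r(\epsilon_2/\epsilon_1)^\kappa$. The hypothesis gives
$$(R_*/r)^EM(r)\lesssim\eta\qquad(v\in J). \tag{4.2}$$
It suffices to find a set of area $\gtrsim R_*|J|$ on which $|P|\lesssim\eta$ and $v$ lies in a fixed small interval. For small $\delta_0$, such a set lies in the neighbourhood where $|P|\approx|S-c|^q$.

If $E\ge\nu$, then (4.2) gives $M(R_*)\lesssim\eta$ on $J$, and we are done. Otherwise Lemma 5 applies with $k=\nu-E$.

*Step 1: the functions $N_j$.* Consider the squares of the products $\prod(\zeta_i-\zeta_{i'})$ defining $N_j$. Their elementary symmetric functions $s_1,s_2,\dots$ are real analytic in $(x,c)$, and $N_j^2\approx\max_i|s_i|^{1/i}$. Hence, for a sufficiently divisible integer $L$,
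$$N_j^L\approx G_j:=\sum_is_i^{L/(2i)}\qquad(j\le k),$$
where each $G_j$ is nonnegative and real analytic.

We claim that $G_k(x,0)$ vanishes at $x=0$ to order less than $LE$. Otherwise $N_k\lesssim|x|^E$ when $c=0$. For small $x\ne0$, the function $A(R)/R^E$ increases continuously from $0$, and at $R=|x|$ it is at least $|x|^k\ge|x|^E$. So $A(R)=(R|x|)^E$ for some $0<R\le|x|$.

By Lemma 5(c), $|S(\cdot,x)|\lesssim(R|x|)^{1/\kappa}$ on an interval of length $2R$ near $0$. Therefore
$$\int|S(u,x)|^{-a}\,du\gtrsim R(R|x|)^{-n/2}\ge|x|^{1-n}.$$
This is not integrable near $0\in\mathbb R^{n-1}$, which contradicts $a<h$. The claim follows.

Choose the $v$ direction so that $G_k(v,0,0)$ has order less than $LE$. Then no $G_j(v,0,0)$ with $j\le k$ vanishes identically, since $N_k\neq0$ implies $N_j\ne0$. By Weierstrass preparation there is a small interval $I_0$ about $0$ on which, for small $(z,c)$, each $N_j^L$ is comparable to the modulus of a monic polynomial in $v$ of fixed degree. For $j=k$ the degree is less than $LE$.

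Take $\delta_0$ small enough that $J\subset I_0$, and write $N_j(I)=\sup_{v\in I}N_j$. Elementary polynomial inequalities give the following for intervals $J\subset I\subset I_0$:

(i) $N_k(I)\lesssim(|I|/|J|)^EN_k(J)$.

(ii) $N_j\approx N_j(I)$ for all $j\le k$ on a subset of $I$ of measure at least $|I|/2$.

(iii) $N_j(I_0)\approx1$ for $j\le k$.

*Step 2: choice of scale.* Define $R(I)>0$ by $\sum_{j<k}N_j(I)R(I)^{\nu-j}=\eta$. If $R(J)\ge R_*$, then Lemma 5(b) and (4.2) give $M(R_*)\lesssim\eta$ on $J$, and we are done.

Suppose $R(J)<R_*$. By Lemma 5(a) and (4.2),
$$N_k(J)R(J)^E\le N_k(J)R_*^E\lesssim\eta. \tag{4.3}$$
On the other hand $R(I_0)\le1$, so (iii) gives
$$\eta\lesssim R(I_0)^{E+1}\lesssim N_k(I_0)R(I_0)^E.$$
Enlarging $J$ continuously to $I_0$, we find an interval $I$ with $N_k(I)R(I)^E\approx\eta$.

By (ii) and Lemma 5(c), $M(R(I))\lesssim\eta$ on half of $I$. By (i) and (4.3), the resulting area is at least a constant times
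$$|I|R(I)\approx|I|\Big(\frac\eta{N_k(I)}\Big)^{1/E}\gtrsim|J|\Big(\frac\eta{N_k(J)}\Big)^{1/E}\gtrsim|J|R_*.\qquad∎$$

### 4.3. A uniform sublevel estimate

**Proposition 7.** *Let $0<\beta<\min\{a,\frac{1+2a}{n+1}\}$. There is a neighbourhood $U$ of $0$ such that*
$$|\{t\in U:|S(t)-\ell(t)|\le\epsilon\}|\lesssim\epsilon^\beta\log(1/\epsilon)$$
*uniformly over all affine functions $\ell$ and $0<\epsilon<\frac12$.*

*Proof.* It suffices to treat $\ell$ in some neighbourhood of $0$. Indeed, for all other $\ell$, after shrinking $U$, either $S-\ell$ or one of its directional derivatives is bounded away from zero.

If $\beta\le1/m$, the result follows from $\partial_u^mS\neq0$. So assume $\beta>1/m$, which forces $m\ge3$. Put $\Phi=S-\ell$.

*Step 1: the variable $u$.* By Weierstrass preparation, after decreasing $\delta_0$,
$$|\partial_u^2S(u,x)|\approx\prod_{i=1}^{m-2}|u-\omega_i(x)|\qquad(|u|\le\delta_0,\ x\in X).$$
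Here $X$ is a cube about $0$, chosen so small that $|x|$ and all $|\omega_i(x)|$ are much smaller than $\delta_0$. Let $U=(-\delta_0/8,\delta_0/8)\times X$.

The real parts of the $\omega_i$, in increasing order, are definable. Fix one of them, $\zeta(x)$, and set
$$g(x)=\Phi(\zeta(x),x),\qquad g^*(x)=\partial_u\Phi(\zeta(x),x),\qquad\Delta(r,x)=r^2\prod_i(r+|\zeta-\omega_i|).$$
Write $g_0,g_0^*$ for the functions corresponding to $\ell=0$. Note that $\Delta$ does not depend on $\ell$, and that
$$\Delta(r,x)\ge r^m,\qquad\Delta(\lambda r,x)\le\lambda^m\Delta(r,x)\quad(\lambda\ge1).$$
Define
$$Z(r,\epsilon)=\{x\in X:\ |g|\le\epsilon,\ r|g^*|\le\epsilon,\ \Delta(r,x)\le\epsilon\}.$$
We will prove
$$r|Z(r,\epsilon)|\lesssim\epsilon^\beta\qquad(r,\epsilon>0). \tag{4.4}$$

To see that this suffices, fix $x$ and $r\le\delta_0/2$. Consider those $u$ for which $\zeta$ is the nearest of the real parts and $r/2<|u-\zeta|\le r$. They form at most two intervals, on which $r^2|\partial_u^2\Phi|\approx\Delta$. Also $r^2|\partial_u^2\Phi|\lesssim\Delta$ on all of $[\zeta-r,\zeta+r]$.

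Put $\Lambda=\epsilon+|g|+r|g^*|+\Delta$. The part of these intervals where $|\Phi|\le\epsilon$ has measure $O(r(\epsilon/\Lambda)^{1/2})$. Indeed:

- if $\Lambda\lesssim\epsilon$, this is trivial;
- if $\Delta\gtrsim\Lambda$, use the second derivative test;
- if $\Delta\ll\Lambda\lesssim r|g^*|$, use the first derivative test;
- otherwise $|g|$ dominates, and the set is empty.

Integrating in $x$ gives $\sum_{j\ge0}2^{-j/2}r|Z(r,2^j\epsilon)|\lesssim\epsilon^\beta$, since $\beta<\frac12$. Now sum over $\zeta$ and dyadic $r\ge\epsilon$. The points with $|u-\zeta|\le\epsilon$ contribute $O(\epsilon)$.

*Step 2: the variable $v$.* Primes now denote $\partial_v$. Given finitely many definable functions $F$ on $X$, there is a definable set $\Theta$ with the following properties. Its fibres $\Theta_z$ have bounded cardinality and contain the endpoints of the fibres of $X$. Off $\Theta$, each $F$ is smooth in $v$ and
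$$|F'|\lesssim|F|/\rho,\qquad\rho(v,z)=\operatorname{dist}(v,\Theta_z). \tag{4.5}$$

This follows from the preparation theorem [LR]. On each of finitely many cells it gives $F=B(z)|v-\theta(z)|^\lambda H(v,z)$, with definable $B,\theta,H$ and $H\approx1$. Put the cell walls and the graph of $\theta$ in $\Theta$. Subdivide further so that $H'$ is smooth, monotone and of constant sign on each fibre interval. Then $\rho|H'|\lesssim1$, which gives (4.5).

Apply this to the coefficients of the polynomial $\Delta(\cdot,x)$ and to
$$g_0',\quad g_0'',\quad g_0''',\quad g_0^*,\quad(g_0^*)',\quad\zeta'',\quad\zeta''',\quad\mathcal W=\zeta''g_0'''-\zeta'''g_0''.$$
Partition each fibre of $X\setminus\Theta$ into Whitney intervals $J$ on which $\rho\approx|J|$. Each fibre has $O(1)$ such intervals of each dyadic length. By (4.5), each listed function varies by a bounded factor on $J$.

Put $\|g\|=\sum_{j\le3}\rho^j|g^{(j)}|$ and $\|g^*\|=|g^*|+\rho|(g^*)'|$. Uniformly in $\ell$,
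$$\rho^4|g^{(4)}|\lesssim\|g\|,\qquad\rho^2|(g^*)''|\lesssim\|g^*\|. \tag{4.6}$$
The second bound holds because $(g^*)'=(g_0^*)'$. For the first, note that $g''-g_0''$ is a constant multiple of $\zeta''$. If $\zeta''$ vanishes on $J$, use (4.5) directly. Otherwise use (4.5) together with
$$\mathcal W=\zeta''g'''-\zeta'''g'',\qquad\zeta''g^{(4)}=\zeta^{(4)}g''+\mathcal W'.$$
By (4.6) and Gronwall's inequality, $\|g\|$ and $\|g^*\|$ vary by bounded factors on $J$.

Let $\widetilde Z(r,\epsilon)=\{x\in Z(r,\epsilon):\rho|g'|\le\epsilon\}$. Suppose $J$ meets $Z(r,\epsilon)$. Let $\tau\ge1$ be the least power of two such that $\|g\|\le\tau^3\epsilon$ and $r\|g^*\|\le\tau\epsilon$ on $J$. By (4.6) and (2.2), with $k=3$ or $k=1$, the set $Z(r,\epsilon)$ occupies a proportion $O(1/\tau)$ of $J$. Moreover $J\subset\widetilde Z(\tau^{3/m}r,C\tau^3\epsilon)$. Thus
$$|Z(r,\epsilon)|\lesssim\sum_{\tau\text{ dyadic}}\tau^{-1}|\widetilde Z(\tau^{3/m}r,C\tau^3\epsilon)|.$$

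We have $\beta<\frac13+\frac1m$. To check this, recall that $a<\frac12$ and $\frac1m>\frac an$. For $n=3$ use $a<\frac13+\frac a3$. For $n=4$ use $\frac{1+2a}5<\frac13+\frac a4$. For $n\ge5$ use $\beta<\frac13$.

Hence $\sum_\tau\tau^{-1-3/m+3\beta}$ converges, and (4.4) will follow from
$$r|\widetilde Z(r,\epsilon)|\lesssim\epsilon^\beta. \tag{4.7}$$
The set is empty unless $r\le\epsilon^{1/m}$. This proves (4.7) for $\epsilon\ge1$, so we assume $r,\epsilon\le1$.

*Step 3: removing $\ell$.* For dyadic $\tau\ge1$, let
$$Y_\tau(\epsilon)=\{x\in X:\ |g_0|\le\tau^{n+1}\epsilon,\ \ \rho|g_0'|\le\tau^2\epsilon,\ \ r|g_0^*|\le\tau\epsilon,\ \ \Delta(r,x)\le\epsilon\}.$$
These sets cover $\widetilde Z(r,\epsilon)$ up to a null set. At a point of $\widetilde Z(r,\epsilon)$ in $Y_\tau(\epsilon)\setminus Y_{\tau/2}(\epsilon)$, at least one of the following holds:
$$|g|<(2/\tau)^{n+1}|g_0|,\qquad|g'|<(2/\tau)^2|g_0'|,\qquad|g^*|<(2/\tau)|g_0^*|.$$
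As $\ell$ varies, the functions $g$, $g'$ and $g^*$ lie in
$$\operatorname{span}(g_0,1,\zeta,v,z_1,\dots,z_{n-2}),\qquad\operatorname{span}(g_0',1,\zeta'),\qquad\operatorname{span}(g_0^*,1),$$
respectively. These spaces have dimensions at most $n+2$, $3$ and $2$.

Apply Lemma 3 to each space, taking as the $F_j$ the functions $g_0$, $\rho g_0'$, $g_0^*$ and the nonnegative coefficients of $\Delta$. For $\ell$ in a neighbourhood of $0$ independent of $r$ and $\epsilon$, we get
$$|\widetilde Z(r,\epsilon)|\lesssim\sum_\tau\tau^{-1}|Y_\tau(C\epsilon)|. \tag{4.8}$$

*Step 4: growth.* The terms with $\tau^2\epsilon\gtrsim1$ contribute $O(\epsilon^{1/2})$. So assume that $\tau^2\epsilon$ is small.

Let $J$ be a Whitney interval meeting $Y_\tau(C\epsilon)$, and let $c$ be the value of $g_0$ at a common point. Put $R=\tau^{2/m}r$. On $J$ we have
$$|g_0-c|+R|g_0^*|+\Delta(R,x)\lesssim\tau^2\epsilon.$$
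In particular $R$ is small. Taylor's formula gives
$$|S(u,v,z)-c|\le\epsilon_1:=C'\tau^2\epsilon\qquad(v\in J,\ |u-\zeta(v,z)|\le R).$$
Apply Lemma 6 with $\epsilon_2=\min\{\delta_0,C'\tau^{n+1}\epsilon\}$. Since $|c|\lesssim\epsilon_2$,
$$R|J|\lesssim(\epsilon_1/\epsilon_2)^\kappa\,|\{(u,v):(u,v,z)\in W,\ |S|\lesssim\epsilon_2\}|.$$
The same bound holds for the sum over all such $J$ in the fibre, because there are $O(1)$ of each dyadic length. Integrate in $z$, and use (1.1) and (4.1). This gives
$$\tau^{-1}r|Y_\tau(C\epsilon)|\lesssim\tau^{-1-\kappa}(\tau^2\epsilon)^\kappa\min\{1,\tau^{n+1}\epsilon\}^{a-\kappa}.$$

Let $\tau_*=\epsilon^{-1/(n+1)}$. Since $n\kappa=2a$, the right side equals $\tau^{(n-1)a-1}\epsilon^a$ for $\tau\le\tau_*$. It equals $\epsilon^{(1+2a)/(n+1)}$ at $\tau_*$, and decays like $\tau^{\kappa-1}$ beyond that. Its sum over dyadic $\tau$ is therefore $O(\epsilon^\beta)$. With (4.8), this proves (4.7). ∎

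### 4.4. Fourier decay

We use the stationary set method of [BGZZ], which was applied to analytic hypersurfaces in [LLOO]. For a box $B$ near $0$, put
$$H(b)=|\{t\in B:b\le\xi\cdot\Gamma(t)\le b+1\}|.$$
By Fubini's theorem, $\int_Be^{-i\xi\cdot\Gamma}\,dt$ is a fixed multiple of $\int e^{-ib}H(b)\,db$.

Volumes in globally subanalytic families are definable in $\mathbb R_{\rm an,exp}$ [CLR], and this structure is o-minimal [DMM]. So $H$ changes monotonicity a bounded number of times, uniformly in $\xi$ and $B$. Integration by parts and Proposition 7 give
$$\Big|\int_Be^{-i\xi\cdot\Gamma}\,dt\Big|\lesssim\sup H\lesssim|\xi|^{-\beta}\log|\xi|$$
for large $\xi$ with $|\xi_{n+1}|\ge|\xi|/2$.

A smooth cutoff is an absolutely convergent superposition of indicators of boxes, so the same bound holds for $\widehat\mu$ when $\phi$ is supported near $0$. In the remaining directions the phase is nonstationary.

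By Lemma 1, this argument applies near every point of $W$ with the same $a$ and $\beta$. Take a partition of unity, and choose $a$ close to $h_*$. This proves Theorem B. ∎

## 5. Proof of Theorem C

The following necessary condition is a sublevel set version of the Wolff-type example used for curves in [BGHS].

**Lemma 8.** *Suppose $\phi\ge0$ and $T:L^p\to L^p_s$, where $2\le p<\infty$ and $0<s<1$. Let $I_1,\dots,I_K$ be disjoint intervals of equal length, and let $\ell_1,\dots,\ell_K$ be affine functions. Then*
$$\sum_{j=1}^K\int_{\{t_1\in I_j,\ |S-\ell_j|\le\epsilon\}}\phi\,dt\lesssim K^{\frac12+\frac1p}\epsilon^s.$$

*Proof.* Let $b$ be the common length. Fix $0\le\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ on a large interval about $0$. For $y=(y',y_{n+1})$, put $\Lambda_j(y)=y_{n+1}-\nabla\ell_j\cdot y'$. For $\lambda\in\mathbb R$, set
$$f_j=e^{i\lambda\Lambda_j(y)}1_{[0,b]-I_j}(y_1)\prod_{i\ge2}\varphi(y_i),\qquad g_j=e^{i\lambda\Lambda_j(y)}1_{[0,b]\times[0,1]^n}(y).$$
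Then
$$|\langle Tf_j,g_j\rangle|=b\,\Big|\int e^{-i\lambda(S-\ell_j)}\Psi_j(t_1)\phi(t)\,dt\Big|,$$
where $\Psi_j\ge1_{I_j}$ does not depend on $\lambda$.

The operator $T\langle D_{n+1}\rangle^s$ is bounded on $L^p$, and hence on $L^p(\ell^2)$ by the Marcinkiewicz–Zygmund theorem. The intervals $[0,b]-I_j$ have bounded overlap. Using Hausdorff–Young in the last variable, we find
$$\|(\langle D_{n+1}\rangle^{-s}f_j)_j\|_{L^p(\ell^2)}\lesssim\langle\lambda\rangle^{-s}(Kb)^{1/p},\qquad\|(g_j)_j\|_{L^{p'}(\ell^2)}=K^{1/2}b^{1/p'}.$$
Therefore
$$\sum_j\Big|\int e^{-i\lambda(S-\ell_j)}\Psi_j\phi\,dt\Big|\lesssim K^{\frac12+\frac1p}\langle\lambda\rangle^{-s}.$$
By Fourier inversion, $\sum_j\int\varphi((S-\ell_j)/\epsilon)\Psi_j\phi\,dt\lesssim K^{\frac12+\frac1p}\epsilon^s$. ∎

The examples use a shrinking real sphere, as in Varchenko's counterexample to semicontinuity [V]. We centre the spheres on the moment curve. Affine functions can then cancel $S$ to order $n+1$ along that curve.

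Take an integer $M>n$ and put $w=M(n-3)+1$. By the choice of $N$, there is an even integer $L$ with
$$2MN\le L<w/\varsigma.$$
Put $x=(t_j-t_1^j)_{j=2}^n\in\mathbb R^{n-1}$ and
$$S(t)=t_1^L+(|x|^2-t_1^{2M})^N.$$
The change of variables $t\mapsto(t_1,x)$ preserves measure.

**The index.** For $A\ge0$ and $\eta>0$,
$$|\{x:\big||x|^2-A\big|\le\eta\}|\approx\eta(A+\eta)^{(n-3)/2}. \tag{5.1}$$
Both terms of $S$ are nonnegative, and $L\ge2MN$. Integrating (5.1) over $|t_1|\lesssim\epsilon^{1/L}$ gives $|\{S\le\epsilon\}|\approx\epsilon^{1/N+w/L}$. Thus
$$h=\frac1N+\frac wL.$$
If $L$ is chosen as large as allowed, then $h\to\frac1N+\varsigma$ as $M\to\infty$.

**Affine perturbations.** For small $\rho>0$, put
$$\delta=\rho^{M-n},\qquad\epsilon=\rho^L\delta,\qquad K=\lceil\delta^{-1/(n+1)}\rceil.$$
Split $[\rho,2\rho)$ into $K$ equal intervals $I_j$, and let
$$E_j=\{t:\ t_1\in I_j,\ \big||x|^2-t_1^{2M}\big|\le\epsilon^{1/N}\}.$$
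Since $\epsilon^{1/N}\le\rho^{2M}$, we have $|x|\lesssim\rho^M$ on $E_j$. By (5.1),
$$|E_j|\approx K^{-1}\rho^w\epsilon^{1/N}=K^{-1}\epsilon^h\delta^{-w/L}. \tag{5.2}$$

Let $\sum_{i=0}^na_i\tau^i$ be the degree $n$ Taylor polynomial of $\tau^L$ at the centre of $I_j$. Then $|a_i|\lesssim\rho^{L-i}$. Put $\ell_j(t)=a_0+\sum_{i=1}^na_it_i$. We have
$$S-\ell_j=\Big(t_1^L-\sum_{i=0}^na_it_1^i\Big)-\sum_{i=2}^na_i(t_i-t_1^i)+(|x|^2-t_1^{2M})^N.$$
On $E_j$ the three terms are $O(\rho^LK^{-n-1})$, $O(\rho^{L-n+M})$ and $O(\epsilon)$. Hence $|S-\ell_j|\lesssim\epsilon$ on $E_j$.

**Part 1.** Suppose $T:L^p\to L^p_s$ with $0<s<1$. Lemma 8 and (5.2) give $\epsilon^h\delta^{-w/L}\lesssim\delta^{-\varsigma}\epsilon^s$. Letting $\rho\to0$, we obtain
$$s\le s_0:=h-\frac{M-n}{L+M-n}\Big(\frac wL-\varsigma\Big)<h.$$
Taking $M$ large and $L$ maximal proves part 1.

**Part 2.** Use the construction with $p=2$. Then $\varsigma+\frac1N\le\frac13$, so we can arrange $h<\frac12$. By Lemma 1, the integrability condition holds for every hyperplane whenever $q>1/h$. In this case (5.2) reads $|E_1|\approx\epsilon^{s_0}$.

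Put $\Lambda(y)=y_{n+1}-\nabla\ell_1\cdot y'$. Let $f$ be the indicator of $\{|y|\le C,\ |\Lambda(y)|\le C\epsilon\}$, so that $\|f\|_q\approx\epsilon^{1/q}$. For $y$ in a fixed small ball about $(0,\dots,0,1)$, choose $r=\Lambda(y)/(1+\ell_1(0))\approx1$. Then
$$\Lambda\big(y-r(t,1+S(t))\big)=-r\,(S-\ell_1)(t)=O(\epsilon)\qquad(t\in E_1).$$
Thus $\mathcal Mf\gtrsim\epsilon^{s_0}$ on that ball. So $\mathcal M$ is unbounded on $L^q$ for $1/h<q<1/s_0$, which proves part 2.

The choice $n=5$, $M=N=6$, $L=72$ gives $h=25/72$ and $s_0=76/219$. This is example (1.3). ∎
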